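# Every finitely correlated state is polynomially close to an exact quantum Markov chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Svetlichnyy and Kennedy proved that a purely generated finitely correlated state (FCS) on three consecutive intervals $A,B,C$ is exponentially close in trace distance to an exact quantum Markov chain. They asked whether a mixed FCS with exponentially decaying quantum conditional mutual information (QCMI) must also be close to one. We prove that every FCS is within $K|B|^{-q}$ of an exact quantum Markov chain, uniformly in $A$ and $C$, where $q>0$ is an absolute constant. No assumption on purity, rank, ergodicity or QCMI is needed. We also give a separable FCS of qubits whose QCMI decays exponentially but whose distance from all quantum Markov chains is at least of order $1/|B|$. Thus a power law always holds, and in general no faster form of decay is possible.

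## I. Introduction

Finitely correlated states are the translation-invariant states of a spin chain that a finite-dimensional memory can emit one spin at a time [1]. When the emission is an isometry, the state is called purely generated (pgFCS) and is a uniform matrix product state [2]. General emission channels give mixed states, including hidden Markov processes and matrix product states exposed to local noise.

For consecutive intervals $A,B,C$, the QCMI is
$$I(A:C|B)=S(\rho_{AB})+S(\rho_{BC})-S(\rho_B)-S(\rho_{ABC}).$$
It vanishes exactly when $\rho_{ABC}$ is a quantum Markov chain (QMC) [3]. Small QCMI implies that $C$ can be approximately recovered from $B$ [4]. Closeness to an exact QMC is strictly stronger: there are states with arbitrarily small QCMI that are far from every QMC [5,6].

Svetlichnyy and Kennedy [7] established this stronger property for pgFCS, with an error exponentially small in $|B|$. The rate was later improved, and the optimal QCMI rate found, in Ref. [8]. For mixed states, Chen, Kato and Brandão [9] obtained exponential closeness to a product state for a restricted class of emission channels. They also proved exponential decay of QCMI for channels with a forgetful component; see also Ref. [10]. More recently, outputs of shallow noisy circuits were found whose QCMI decays only algebraically [11]; related instabilities appear in Ref. [12]. To our knowledge, it was not known whether a general FCS approaches the set of QMCs at all. Ref. [7] leaves this open even under the assumption of exponentially decaying QCMI.

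We show that it always does, at a polynomial rate, and that the rate need not be exponential. The construction of Ref. [7] uses the bounded rank of $\rho_B$, which is unavailable for mixed states. We instead treat $-\ln\rho$ as an energy and build a local measurement that barely disturbs the state. With inverse-polynomial probability it succeeds, and then it leaves the two halves of the chain conditionally independent. We repeat the measurement in many windows of $B$. The position of the first success becomes part of the classical register of the QMC.

Several ingredients have antecedents.

- Transforming a state by borrowing from its own spectrum is the idea behind Connes–Størmer transitivity [13] and entanglement embezzlement [14]. Passing from approximate intertwiners to partial isometries follows Connes [15] and Haagerup [16].
- Our treatment of resonant times is a quantitative relative of peripheral-spectrum and string-order arguments [17,18].
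- Linear, non-positive recovery maps appear in Refs. [19,20].
- The isometry of Lemma B.2 is of the type used by Gowers and Hatami [21].

Section II states the results and Section III collects background. Sections IV and V prove the upper and lower bounds, and Section VI concludes. Two appendices contain technical lemmas.

## II. Main result

**Theorem II.1.** *There is an absolute constant $q>0$ with the following property. For every FCS there are constants $K,\tilde K$ such that, for all consecutive finite intervals $A,B,C$ with $B$ nonempty:*

1. *There is a QMC $\tilde\rho_{ABC}$ with $\|\rho_{ABC}-\tilde\rho_{ABC}\|_1\le K|B|^{-q}$.*
2. *There is a channel $\mathcal R_{B\to BC}$ with $\|\rho_{ABC}-\mathcal R_{B\to BC}(\rho_{AB})\|_1\le 2K|B|^{-q}$.*
3. *$I(A:C|B)\le \tilde K\,(|A|+\ln|B|)\,|B|^{-q}$.*

**Theorem II.2.** *There is a separable FCS of qubits, with a two-dimensional memory, such that $I(A:C|B)\le(4/5)^{|B|}\ln2$ for all $A,B,C$, while for $|A|=|B|=|C|=n$*
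$$\liminf_{n\to\infty}\; n\,\inf_{\tilde\rho\ \mathrm{QMC}}\|\rho_{ABC}-\tilde\rho\|_1\ \ge\ \tfrac18 .$$

**Remarks.**

1. The two theorems answer the question of Ref. [7]. An FCS is always close to a QMC, but exponential decay of QCMI does not make it exponentially close.
2. The exponent produced by the proof is very small, and we do not evaluate it. Theorem II.2 shows that $q\le1$. The optimal exponent remains open.
3. For pgFCS the exponential bounds of Refs. [7,8] remain the better ones.
4. Statements 2 and 3 are consequences of statement 1. We do not claim that their rates are sharp.

## III. Preliminaries

### A. Notation and conventions

The spin dimension is $d$, and $\mathcal A_X$ denotes the operators supported on a region $X$. Identity factors are omitted. We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on the FCS. For a state $\rho$ put $\omega(x)=\operatorname{tr}\rho x$ and
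$$\|x\|_\rho^2:=\tfrac12\|x\rho^{1/2}\|_2^2+\tfrac12\|\rho^{1/2}x\|_2^2=\|\rho^{1/4}x\rho^{1/4}\|_2^2+\tfrac12\|[x,\rho^{1/2}]\|_2^2.\tag{1}$$
For $x\in\mathcal A_X$ this norm is unchanged if $\rho$ is replaced by $\rho_X$.

We use two standard inequalities without comment. They are $\|SS^\dagger-S'S'^\dagger\|_1\le\|S-S'\|_2(\|S\|_2+\|S'\|_2)$ and the Powers–Størmer inequality $\|\tau^{1/2}-\tau'^{1/2}\|_2^2\le\|\tau-\tau'\|_1$. For normal $X,Y$ with spectral projections $\Pi_x,\Pi'_y$, we also use
$$\|f(X)S-Sf(Y)\|_2^2=\sum_{x,y}|f(x)-f(y)|^2\,\|\Pi_xS\Pi'_y\|_2^2.\tag{2}$$

Let $\rho,\tau>0$. The map $\Delta y=\tau y\rho^{-1}$ is positive for the inner product $\operatorname{tr}(z^\dagger y\rho)$. Let $\nu$ be the spectral measure of $\ln\Delta$ in the vector $y=\mathbb 1$. Then
$$\int e^x\,d\nu=\operatorname{tr}\tau,\qquad \int e^{-x}\,d\nu=\operatorname{tr}\rho^2\tau^{-1}\le\kappa\quad\text{if }\rho\le\kappa\tau.\tag{3}$$
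If both integrals are at most $e^{h}$ with $h\ge1$, then $\int x^2d\nu\lesssim h^2$. Hence
$$\|(\tau^{it}-\rho^{it})\rho^{1/2}\|_2\lesssim |t|\,h.\tag{4}$$

### B. Finitely correlated states

An FCS is given by a channel $\Phi$ from a memory $M$ to a spin and $M$, together with a full-rank state $\sigma$ fixed by $\mathcal E=\operatorname{tr}_s\Phi$. Its marginal on $j$ consecutive sites is $\operatorname{tr}_M\Phi^j(\sigma)$. We call it *primitive* if $\mathcal E^j(X)\to\operatorname{tr}(X)\sigma$. We use the following published facts.

- After grouping a fixed number of sites, every FCS is a finite convex combination of primitive FCS [1].
- A primitive FCS with zero mean entropy is purely generated [2].
- A pgFCS is within $Ke^{-q'|B|}$ of a QMC, with $K,q'>0$ independent of $A,C$ [7].
- For an ergodic state with mean entropy $s$ and any fixed $a\in(0,1)$, the least rank of a projection on $j$ sites with probability at least $a$ is $e^{js+o(j)}$ [22].

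Let $\mathcal F(X)=\operatorname{tr}(X)\,d^{-1}\mathbb 1\otimes\sigma$ be the channel that resets the memory. A *noisy version* of the FCS uses $(1-p_j)\Phi+p_j\mathcal F$ at site $j$. For a primitive FCS there are constants $C_0,\xi$ such that every noisy version satisfies the following. If $X$ lies to the left of $Y$, with $j\ge0$ sites between them, then
$$\rho_{XY}\le C_0\,\rho_X\otimes\rho_Y,\qquad \pm(\rho_{XY}-\rho_X\otimes\rho_Y)\le C_0e^{-j/\xi}\,\rho_X\otimes\rho_Y.\tag{5}$$
The first bound follows from $\rho_{XM}\le d_M\|\sigma^{-1}\|\,\rho_X\otimes\sigma$, where $d_M$ is the memory dimension. The second holds because $\mathcal E^j$ converges exponentially to a channel with full-rank Choi matrix.

The state can also be generated from right to left. Let $\varsigma$ be the canonical purification of $\sigma$. The reversed channel is defined by $(\Phi^{\rm rev}\otimes\mathrm{id})(\varsigma)=(\mathrm{id}\otimes\Phi)(\varsigma)$. Reversal is linear and takes a reset to a reset. Every statement below therefore has a mirror image.

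### C. Quantum Markov chains

A state is a QMC if and only if it has the form
$$\tilde\rho=\bigoplus_k\tilde\rho_{Ab_k^l}\otimes\tilde\rho_{b_k^rC}\tag{6}$$
for a decomposition of the buffer space into a direct sum of tensor products [3]. We also use the term for unnormalized positive operators of this form. Normalizing such an operator at most doubles its distance from a given state.

The form (6) is preserved by completely positive maps on $A$ or $C$, by isometries on the buffer, and by moving sites of $A$ or $C$ into the buffer. It is also preserved by sums whose terms have orthogonal supports on the buffer.

**Lemma III.1.** *Let $V:\mathcal H_B\to\mathcal H'$ be an isometry. Let $\tilde\rho$ be a normalized QMC with buffer $\mathcal H'$, whose buffer marginal has rank at most $\dim\mathcal H_B$. If $\|V\rho V^\dagger-\tilde\rho\|_1\le\iota\le1$, then $\rho$ is within $3\sqrt\iota$ of a QMC.*

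*Proof.* Let $\Pi$ project onto the support of the buffer marginal. By the rank assumption we can write $V^\dagger\Pi=U|V^\dagger\Pi|$ with $U$ an isometry from the range of $\Pi$ into $\mathcal H_B$. Then $\Pi VU=|V^\dagger\Pi|\ge\Pi VV^\dagger\Pi$, so
$$\|(VU-\mathbb 1)\tilde\rho^{1/2}\|_2^2\le2-2\operatorname{tr}\tilde\rho VV^\dagger\le\iota.$$
The QMC $U\tilde\rho U^\dagger$ is therefore within $\iota+2\sqrt\iota$ of $\rho$. ∎

## IV. Proof of Theorem II.1

Statement 2 follows from statement 1 by applying an exact recovery channel of $\tilde\rho$. Statement 3 follows by applying the continuity bound for conditional entropy [23] to $S(A|B)-S(A|BC)$.

We prove statement 1 first for primitive states. Section IV A reduces this case to one proposition, which is proved in Sections IV B and IV C. Section IV D removes primitivity. Throughout, $n=|B|$ is large, since small $n$ can be absorbed into $K$.

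### A. Primitive FCS

If all marginals are maximally mixed, the state is already a QMC. If all marginals have operator norm at least $1/(2C_0)$, then the mean entropy is zero. In that case the state is purely generated and Ref. [7] applies. We exclude these two cases. Some marginal then has norm below $1/(2C_0)$. By (5), any sufficiently weak noisy version satisfies
$$\|\rho_G\|\lesssim e^{-|G|/\xi'}\tag{7}$$
on intervals $G$, for a constant $\xi'$.

Let $l_0\le d_M^2$ be the constant of Appendix A. For absolute constants $q_0,K_0$, set
$$p=n^{-21/20},\quad \varepsilon=n^{-q_0},\quad \delta=\varepsilon^{K_0},\quad T=\varepsilon^{-1}\ln n,\quad g=\lceil\ln^2n\rceil,$$
$$l=(\lceil p^{-1/2}\rceil+1)\,l_0,\qquad w=\lceil l\varepsilon^{-3}\rceil,\qquad N=\lceil w\delta^{-5}\rceil.$$
A quantity is *negligible* if it is $O(n^{-a})$ for every $a$. It is *small* if it is $O(\delta^\alpha\varepsilon^{-\beta})$ for absolute constants $\alpha,\beta>0$. We write $S\approx S'$ if $\|S-S'\|_2$ is small.

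Only finitely many kinds of small quantities occur. We fix $K_0$ so that each of them is $O(\varepsilon^{10})$. We then fix $q_0$ with $q_0(3+5K_0)<0.005$, so that $N\le n^{0.53}$.

From now on $\rho$ denotes the noisy version on $ABC$ with rate $p$ in $B$ and rate $p/(|A|+|C|)$ elsewhere. It has full rank, and it is within $2(n+1)p$ of the original state.

By (5), we may replace the joint marginal of regions at least $g$ sites apart by the product of their marginals. This changes the norms in $\|\cdot\|_\rho$ by a factor negligibly close to 1, and the square root of the state by a negligible Hilbert–Schmidt error. By operator monotonicity of the logarithm, it also changes the $it$-th power negligibly in operator norm for $|t|\le T$. We make such replacements freely.

**Proposition IV.1.** *Let $I\subset B$ be an interval of length $N$. There exist*

- *a projection $P\in\mathcal A_I$ with $\omega(P)\ge\varepsilon^4N^{-5/6}$,*
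- *a map $V:\mathcal H_I\to\mathcal H'_I$ with $V^\dagger V=P$ and $\dim\mathcal H_I'\le e^{\sqrt n}d^N$,*
- *a QMC $\tilde\rho$ with buffer $\mathcal H'_I$,*

*such that*
$$\|[P,\rho^{1/2}]\|_2^2\lesssim\varepsilon^{1/5}\omega(P),\qquad\|V\rho V^\dagger-\tilde\rho\|_1\lesssim\varepsilon^{1/10}\omega(P).$$

Assuming the proposition, we finish the primitive case.

Place windows $I_1,I_2,\dots$ from left to right in $B$, separated by $N$ sites. Stop as soon as $\sum_j\omega(P_j)\ge\ln(1/\varepsilon)$. This uses $O(\varepsilon^{-4}N^{11/6}\ln n)=o(n)$ sites, so the windows fit in the left half of $B$. Put
$$O_j=\prod_{i<j}(\mathbb 1-P_i),\qquad Q_j=O_jP_j,\qquad Q_0=\prod_i(\mathbb 1-P_i).$$
By (5), $\omega(Q_0)\le2\varepsilon$.

The pinchings by the $P_j$ are commuting orthogonal projections in Hilbert–Schmidt space. Their product therefore moves $\rho^{1/2}$ by at most $(\sum_j\|[P_j,\rho^{1/2}]\|_2^2)^{1/2}$. The resulting operator commutes with every $Q_j$, so
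$$\Big\|\rho-\sum_{j\ge0}Q_j\rho Q_j\Big\|_1\lesssim\varepsilon^{1/10}\ln n.$$
The map $\mathcal V=Q_0\oplus\bigoplus_jV_jO_j$ is an isometry on $\mathcal H_B$. The proposition shows that $\mathcal V\rho\mathcal V^\dagger$ is within $O(\varepsilon^{1/10}\ln n)$ of $\bigoplus_jO_j\tilde\rho_jO_j$. Since $O_j$ acts to the left of $I_j$, this operator is a QMC, even if the right half of $B$ is counted as part of $C$.

It remains to reduce the dimension of the buffer. Some traceless local Hermitian operator has expectation $a>0$ in the original FCS. Average its translates over disjoint blocks in the right half of $B$. Let $\Pi$ project onto the values at least $a/2$ of this average. By (5) and Chebyshev's inequality, $\omega(\Pi)\ge1-O(np)$. By Hoeffding's inequality, $\Pi$ has normalized trace $e^{-\Omega(n)}$.

Compressing by $\Pi$ preserves the form (6) and costs $O(\sqrt{np})$ in trace norm. The buffer marginal then has rank at most $ne^{\sqrt n}e^{-\Omega(n)}d^n\le d^n$. Lemma III.1 gives statement 1 with $q=q_0/21$.

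### B. Dependence of the energy of a gap on its exterior

Fix the window $I$. Let $G_0\subset G_1\subset\cdots$ be intervals centered in $I$, with $|G_0|=w$. Each is obtained from the previous one by adding $2w+2g$ sites on both sides. We use only $O(\delta^{-4}\ln n)$ of them, so they all fit in $I$.

Let $L_k$ and $R_k$ be the parts of $ABC$ to the left and right of $G_k$, and put $\rho_k=\rho_{L_kR_k}$. Write $L_k=D_1D_2D_3$, where $D_1=L_{k+1}$, $|D_2|=w+2g$, and $D_3$ is the block of $w$ sites next to $G_k$. Divide $R_k$ symmetrically.

Define $\Delta$ and $\nu$ as in Section III A with $\tau=\rho_k\otimes\mathbb 1_{G_k}$. For real $E$ put
$$\varphi(x)=e^{-x^2/(2\varepsilon^2)-x/2},\qquad c_E=\varphi(\ln\Delta-E)(\mathbb 1),\qquad Z_E=e^{-E}\operatorname{tr}_{G_k}c_Ec_E^\dagger .$$
Informally, $Z_E$ is the likelihood, given the exterior, that the gap holds energy $E$. The Fourier transform of $\varphi$ shows that $\|c_E\|\le2$. By (3) and (5),
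$$\omega(Z_E)=\int e^{-(x-E)^2/\varepsilon^2}d\nu(x)\lesssim\min\{e^{-E}d^{|G_k|},\ e^{E}\|\rho_{G_k}\|\}.\tag{8}$$

Let $y_k(t)$ be the orthogonal projection of $\rho^{it}$ onto $\mathcal A_{L_kR_k}$ for the norm $\|\cdot\|_\rho$. Put $a_k(t)=\|y_k(t)\|_\rho$. Then $1\ge a_k\ge a_{k+1}$, and
$$\tfrac12(y_k\rho_k+\rho_ky_k)=\Theta_k(t):=\operatorname{tr}_{G_k}\rho^{1+it}.$$

To express $Z_E$ through $y_k$, use the identity
$$e^{u}\varphi(u+v/2)\varphi(u-v/2)=e^{-v^2/(4\varepsilon^2)}\int\psi(t)e^{-itu}dt,\qquad\psi(t)=\frac{\varepsilon}{2\sqrt\pi}e^{-\varepsilon^2t^2/4}.$$
Apply it with $v=\ln(\mu/\mu')$ and $u=\ln(\sqrt{\mu\mu'}/\lambda)-E$, where $\mu,\mu'$ are eigenvalues of $\rho_k$ and $\lambda$ is an eigenvalue of $\rho$. The result is
$$Z_E=\int\psi(t)\,e^{itE}\,H_t\big(y_k(t)\rho_k^{-it}\big)\,dt.\tag{9}$$
Here $H_t$ multiplies the $(\mu,\mu')$ block by $\cosh(v/2)\,e^{-v^2/(4\varepsilon^2)}e^{-itv/2}$. It is a contraction for $\|\cdot\|_\rho$.

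The map $x\mapsto\rho_k^{-1/2}\operatorname{tr}_{G_k}(\rho^{1/2}x\rho^{1/2})\rho_k^{-1/2}$ is unital and completely positive. Hence $\rho_k^{-1/2}\Theta_k\rho_k^{-1/2}$ is a contraction. The operator $H_t(y_k\rho_k^{-it})$ is a Gaussian average of copies of this contraction multiplied by unitaries. Thus $0\le Z_E\le\mathbb 1$, and
$$\|Z_E\|_\rho^2\le\omega(Z_E)\le\|Z_E\|_\rho.\tag{10}$$

The next lemma is proved in Appendix A.

**Lemma IV.2.**

1. *For $|t|\le T$, the operator $\rho_k^{-it}y_k(t)$ is negligibly close in $\|\cdot\|_\rho$ to an operator supported on the two blocks $D_3$.*
2. *For every $E$ there is $\tilde c\in\mathcal A_I$ such that $\|(c_E-\tilde c)\rho^{1/2}\|_2$ and $e^{-E/2}\|\rho_k^{1/2}(c_E-\tilde c)\|_2$ are negligible.*
3. *For a unitary $X$ on $D_3$, $\|X\rho_{L_k}X^\dagger-\rho_{L_k}\|_1\lesssim\|X\rho_{D_2D_3}X^\dagger-\rho_{D_2D_3}\|_1$.*

We now show that, for a suitable gap and energy, $Z_E$ depends on the exterior only through a few almost classical variables.

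**Lemma IV.3.** *There are $k$, $E$, an integer $r\lesssim\varepsilon^{-3/2}\ln^3n$, numbers $\beta_i$, and unitaries $Y_i^L,Y_i^R$ ($1\le i\le r$) on the left and right blocks $D_3$, with the following properties.*

1. *All $\|[Y_i^L,\rho_{L_k}^{1/2}]\|_2$ and $\|[Y_i^L,Y_j^L]\rho_{L_k}^{1/2}\|_2$ are small, and likewise on the right.*
2. *With $z=\|Z_E\|_\rho$,*
$$\Big\|Z_E-\sum_i\beta_iY_i^L\otimes Y_i^R\Big\|_\rho\lesssim\varepsilon^{1/2}z,\qquad\sum_i|\beta_i|^2\lesssim z^2,\qquad z\gtrsim\varepsilon N^{-5/6}.$$

*Proof.*

**Step 1: choice of the gap.** Let $F_k=\int\psi^2a_k^2\,dt\le1$. We first bound $F_k$ from below. We have $a_k(t)\ge|\operatorname{tr}\rho^{1+it}\rho_k^{-it}|$.

Split $G_k$ into $O(N^{2/3})$ blocks of length about $N^{1/3}$. Let $\tau$ be the product of the marginals of $L_k$, $R_k$ and these blocks. By (5), inequality (4) applies with $h\lesssim N^{2/3}$. So the trace above equals $\omega(e^{itH})+O(|t|N^{2/3})$ up to a negligible error, where $H$ is the sum of the logarithms of the block marginals.

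Each summand of $H$ has second moment $O(N^{2/3})$. By (5), $H$ has variance $O(N^{4/3})$. Therefore $a_k(t)\ge1/2$ on an interval of length $\gtrsim N^{-2/3}$ around zero, and
$$F_k\gtrsim\varepsilon^2N^{-2/3}.\tag{11}$$

Consequently some $k\lesssim\delta^{-4}\ln n$ satisfies $F_{k+1}\ge(1-\delta^4)F_k$. Fix this $k$. Call $t$ *resonant* if
$$|t|\le T,\qquad a_k(t)\ge n^{-2},\qquad a_{k+1}(t)\ge(1-\delta^2)a_k(t).$$
The remaining times contribute $O(\delta^2F_k)$ to $F_k$.

**Step 2: factorization at a resonant time.** Let $t$ be resonant. Put $x_1=y_k\rho_k^{-it}$ and $x_2=\rho_k^{-it}y_k$. Then
$$\|x_1\|_\rho=\|x_2\|_\rho=a_k,\qquad\Theta_k=\tfrac12\big(x_1\rho_k^{1+it}+\rho_k^{1+it}x_2\big).$$
Since $x_1(t)=x_2(-t)^\dagger$, Lemma IV.2(1) gives approximants of both operators on the blocks $D_3$. Let $x$ be the mean of the two approximants.

Any $y\in\mathcal A_{L_{k+1}R_{k+1}}$ commutes with these approximants. By cyclicity of the trace, up to a negligible multiple of $\|y\|_\rho$,
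$$\operatorname{tr}\rho^{1+it}y=\operatorname{tr}\big[(\Theta^L\otimes\Theta^R)(y\otimes x)\big],\qquad\Theta^L=\operatorname{tr}_{D_2}\rho_{L_k}^{1+it},$$
with $\Theta^R$ defined symmetrically. As before, complete positivity and (5) give
$$\Theta^L=(\rho_{D_1}\otimes\rho_{D_3})^{1/2}\,\kappa^L\,(\rho_{D_1}\otimes\rho_{D_3})^{1/2},$$
where $\|\kappa^L\|$ exceeds 1 at most negligibly.

For an operator $y$ on some of the blocks $D_1,D_3$, write $\hat y=\varrho^{1/4}y\varrho^{1/4}$. Here $\varrho$ is the product of the marginals of those blocks. Regard $\hat\kappa^L$ as the linear map $M^L:S\mapsto\operatorname{tr}_{D_3}(\hat\kappa^LS)$ between Hilbert–Schmidt spaces. The sum of its squared singular values is $\|\hat\kappa^L\|_2^2\le\|\kappa^L\|^2$. Using (1), we obtain, up to negligible errors,
$$(1-\delta^2)a_k\le a_{k+1}\le\|(M^L\otimes M^R)\hat x\|_2\le\|\hat x\|_2\le\|x\|_\rho\le a_k .$$
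Every inequality is thus tight to relative accuracy $O(\delta^2)$. This has three consequences.

- By the parallelogram law, $\|x_1-x_2\|_\rho\lesssim\delta a_k$.
- By (1), $\|[x,\varrho^{1/2}]\|_2\lesssim\delta a_k$.
- The top singular values of $M^L$ and $M^R$ are $1-O(\delta^2)$, and all others are $O(\delta)$. Moreover, $\hat x$ is within $O(\delta a_k)$ of a multiple of the product of their top right singular vectors.

Write the leading term of the Schmidt decomposition of $\hat\kappa^L$ as $s_1\hat W'\otimes\hat X'$, with $\|\hat W'\|_2=\|\hat X'\|_2=1$. Then
$$s_1W'=\operatorname{tr}_{D_3}\big(\kappa^L\rho_{D_3}^{1/2}X'^\dagger\rho_{D_3}^{1/2}\big).$$
Hölder's inequality gives $\|\rho_{D_3}^{1/2}X'\rho_{D_3}^{1/2}\|_1\le1$. Hence $\|W'\|\le1+O(\delta^2)$, and the same holds for $X'$.

By (1), $W'$ and $X'$ therefore commute up to $O(\delta)$ with the square roots of their block marginals. Their norms $\|\cdot\|_\rho$ are $1+O(\delta^2)$, so they are within $O(\delta)$ of their polar unitaries $W_t$ and $X_t$ in that norm. Since $\operatorname{tr}\rho_{L_k}^{1+it}(W'\otimes X')^\dagger=s_1$, we get
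$$(W_t\otimes X_t)\,\rho_{L_k}^{1/2}\approx\rho_{L_k}^{1/2+it},\qquad W_t\in\mathcal A_{D_1},\quad X_t\in\mathcal A_{D_3}.\tag{12}$$
Construct $X_t^R$ in the same way. Combining the three consequences with (1) gives
$$\big\|x_1-c\,(X_t\otimes X_t^R)^\dagger\big\|_\rho\lesssim\delta a_k,\qquad|c|=(1+O(\delta))\,a_k,\tag{13}$$
for some number $c$.

**Step 3: properties of the edge unitaries.** In this step $\varrho=\rho_{L_k}$, and $s,t$ are resonant.

*Invariance.* By (12), conjugation by $W_t\otimes X_t$ changes $\varrho$ by a small trace distance. Tracing out $D_1$ shows that conjugation by $X_t$ changes $\rho_{D_2D_3}$ by a small amount. Lemma IV.2(3) extends this to $\varrho$. Hence $X_t\varrho^{1/2}\approx\varrho^{1/2}X_t$. The function $\lambda\mapsto\lambda^{1+2is}$ is $O(T)$-Lipschitz, so (2) also gives $X_t\varrho^{1/2+is}\approx\varrho^{1/2+is}X_t$.

*Commutation.* The operators $X_t$ and $W_s$ have disjoint supports. Therefore
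$$X_tX_s\varrho^{1/2}\approx W_s^\dagger X_t\varrho^{1/2+is}\approx W_s^\dagger\varrho^{1/2+is}X_t\approx X_s\varrho^{1/2}X_t\approx X_sX_t\varrho^{1/2}.$$

*Continuity.* Suppose that $u=t-s$ satisfies $|u|\le\varepsilon^{1/2}/g$. From (12),
$$(W_s^\dagger W_t\otimes X_s^\dagger X_t)\varrho^{1/2}\approx\varrho^{1/2+iu}.$$
Let $D_2'$ be the central $w$ sites of $D_2$. Apply (4) with $\tau=\rho_{D_1}\otimes\rho_{D_2'}\otimes\rho_{D_3}$, tensored with the identity on the remaining $2g$ sites. Here $h\lesssim g$. It follows that the product of the three unitaries
$$W_t^\dagger W_s\,\rho_{D_1}^{iu},\qquad\rho_{D_2'}^{iu},\qquad X_t^\dagger X_s\,\rho_{D_3}^{iu}$$
fixes $\varrho^{1/2}$ up to $O(\varepsilon^{1/2})$.

Their supports are $g$ sites apart. So each has an expectation of modulus $1-O(\varepsilon)$, and each acts on $\varrho^{1/2}$ as a phase up to $O(\varepsilon^{1/2})$. The blocks $D_2'$ and $D_3$ have the same marginal, so $\rho_{D_3}^{iu}$ also acts as a phase to this accuracy. Together with invariance, this gives
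$$\min_{\alpha}\|X_t-e^{i\alpha}X_s\|_\rho\lesssim\varepsilon^{1/2}.\tag{14}$$

**Step 4: choice of the energy.** Divide $[-T,T]$ into cells of length at most $\varepsilon^{1/2}/g$. Choose a resonant time $t_i$ in each cell that contains one. Put $Y_i^L=X_{t_i}^\dagger$, $Y_i^R=(X_{t_i}^R)^\dagger$ and $Y_i=Y_i^L\otimes Y_i^R$. The bound on $r$ and property 1 follow.

The multiplier defining $H_t$ differs from 1 by $O(T\min\{|v|,1\})$. Invariance then shows that $\|H_tY_i-Y_i\|_\rho$ is small. By (13) and (14), for resonant $t$ in cell $i$,
$$\|H_t(x_1)-c(t)Y_i\|_\rho\lesssim\varepsilon^{1/2}a_k(t),\qquad\tfrac12a_k(t)\le|c(t)|\le a_k(t).$$
Here $c(t)$ is the coefficient of the orthogonal projection of $H_t(x_1)$ onto $Y_i$. Set $c(t)=0$ at non-resonant times, and let $\beta_i(E)$ be the integral of $\psi(t)c(t)e^{itE}$ over cell $i$. Plancherel's theorem and (9) give
$$\int\Big\|Z_E-\sum_i\beta_i(E)Y_i\Big\|_\rho^2dE\lesssim\varepsilon F_k,\qquad\int\sum_i|\beta_i(E)|^2dE\lesssim F_k,\qquad\int\|Z_E\|_\rho^2\,dE\gtrsim F_k.$$

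By (8) and (10), energies outside an interval of length $O(N)$ contribute negligibly to the last integral. By (11), energies with $\|Z_E\|_\rho$ below a sufficiently small constant times $\varepsilon N^{-5/6}$ contribute less than half of it. Averaging over the remaining energies gives an $E$ with property 2. ∎

### C. Proof of Proposition IV.1

Take $k,E,z$ from Lemma IV.3, and write $G=G_k$ and $Z=Z_E$. By (10), $n^{-2}\le\omega(Z)\le z$. By (7) and (8),
$$n^{-2}e^{w/\xi'}\lesssim e^E\lesssim n^2d^{|G|}.$$
Thus $m=\lfloor\varepsilon ze^E\rfloor$ is a positive integer. Put
$$\tau=e^{-E}\,\mathbb 1_m\otimes\rho_k,\qquad\eta=\operatorname{tr}\tau=me^{-E}\in[\varepsilon z/2,\ \varepsilon z].$$

**An approximate intertwiner.** Let $\Xi:\mathcal H_G\to\mathbb C^m$ have independent standard complex Gaussian entries. With $\tilde c$ from Lemma IV.2(2), define
$$b=e^{-E/2}\,\Xi c_E,\qquad\tilde b=e^{-E/2}\,\Xi\tilde c.$$
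The operator $\tilde b$ acts as the identity outside $I$. Taking expectations gives
$$\mathbb E\|\tau^{1/2}b\|_2^2=\eta\,\omega(Z),\qquad\mathbb E\|b\rho^{1/2}-\tau^{1/2}b\|_2^2=\eta\int\varphi(x-E)^2\big(1-e^{(x-E)/2}\big)^2d\nu(x).$$
The part of the last integral with $|x-E|>\varepsilon\ln n$ is negligible. The rest is $O(\varepsilon^2\ln^2n\;\omega(Z))$.

Next, $\mathbb E\,bb^\dagger=\mathbb 1_m\otimes Z$. For fixed rows $i,j$, the random variables $\Xi_{ia}\overline{\Xi_{ja'}}-\delta_{ij}\delta_{aa'}$ are orthonormal in $(a,a')$. Hence
$$\mathbb E\|\tau^{1/2}(bb^\dagger-Z)\|_2^2=m^2e^{-3E}\|\rho_k^{1/2}c_Ec_E^\dagger\|_2^2\le4\eta^2\omega(Z)\le4\varepsilon\eta z^2.$$

By Markov's inequality we may fix $\Xi$ so that
$$\|\tau^{1/2}b\|_2^2\lesssim\eta z,\qquad\|b\rho^{1/2}-\tau^{1/2}b\|_2^2\lesssim\varepsilon^2\ln^2n\;\eta z,\qquad\|\tau^{1/2}(bb^\dagger-Z)\|_2^2\lesssim\varepsilon\eta z^2,\tag{15}$$
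and so that $\|(b-\tilde b)\rho^{1/2}\|_2$ and $\|\tau^{1/2}(b-\tilde b)\|_2$ are negligible.

**Recording the edge variables.** Apply Lemma B.2 to the $Y_i^L$ and to the $Y_i^R$. Let $\mathcal J$ be the tensor product of the two isometries, with classical labels $\theta^L,\theta^R$. Put
$$S=\mathcal J\tau^{1/2},\qquad\zeta=\operatorname{Re}\sum_i\beta_i\theta_i^L\theta_i^R.$$
Then $|\zeta|\le s_*$, where $s_*$ is a constant times $\sqrt r\,z$.

Lemmas IV.3 and B.2 let us replace, in turn, $\sum_i\beta_i\theta_i^L\theta_i^R\,S$ by $\mathcal J\sum_i\beta_iY_i\tau^{1/2}$, then by $S\sum_i\beta_iY_i$, and then by $SZ$. The last bound of (15) replaces $SZ$ by $Sbb^\dagger$. Since $bb^\dagger$ is self-adjoint, (2) shows that taking the real part cannot increase the error. Thus
$$\|\zeta S-Sbb^\dagger\|_2\lesssim(\varepsilon\eta)^{1/2}z,\qquad\|Sbb^\dagger\|_2=(1+o(1))\,\eta^{1/2}z.\tag{16}$$

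**Choice of a threshold.** Define
$$\mathsf b=\begin{pmatrix}0&b\\b^\dagger&0\end{pmatrix},\qquad\tilde{\mathsf b}=\begin{pmatrix}0&\tilde b\\\tilde b^\dagger&0\end{pmatrix},\qquad\mathsf s=\begin{pmatrix}\tau^{1/2}&0\\0&\rho^{1/2}\end{pmatrix}.$$
Let $f_s(x)=\operatorname{sgn}(x)\,1[x^2>s]$ and $\chi_s(x)=1[x>s]$. Put
$$e_1(s)^2=\|f_s(\tilde{\mathsf b})\,\mathsf s-\mathsf s\,f_s(\mathsf b)\|_2^2+\|[f_s(\tilde{\mathsf b}),\mathsf s]\|_2^2,$$
$$e_2(s)=\|\chi_s(\zeta)S-S\chi_s(bb^\dagger)\|_2,\qquad W(s)=\|\chi_s(\zeta)S\|_2^2.$$
Lemma B.1, (15) and (16) give
$$\int_0^{s_*}(e_1^2+e_2^2)\,2s\,ds\lesssim s_*\,\varepsilon\ln n\;\eta z+\varepsilon^{1/2}\eta z^2\lesssim\varepsilon^{1/5}\eta z^2.$$
Since $bb^\dagger\ge0$, (2) and (16) also give
$$\int_0^{s_*}W(s)\,2s\,ds=\|\zeta_+S\|_2^2\ge\tfrac12\eta z^2.$$
Thresholds with $W(s)<\eta z^2/(4s_*^2)$ contribute at most $\eta z^2/4$ to the last integral. So there is an $s$ with
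$$W(s)\gtrsim\eta/r,\qquad e_1(s)^2+e_2(s)^2\lesssim\varepsilon^{1/5}W(s).\tag{17}$$

Let $v$ and $\tilde v$ be the upper right blocks of $f_s(\mathsf b)$ and $f_s(\tilde{\mathsf b})$. Both are partial isometries. We have $vv^\dagger=\chi_s(bb^\dagger)$, and $\tilde v$ acts only in $I$. Set
$$P=\tilde v^\dagger\tilde v,\qquad V=\mathcal J\tilde v.$$

Since $P$ is a block of $f_s(\tilde{\mathsf b})^2$, we have $\|[P,\rho^{1/2}]\|_2\le2e_1$. Also
$$\|V\rho^{1/2}-Sv\|_2\le e_1,\qquad\|Svv^\dagger-\chi_s(\zeta)S\|_2=e_2.$$
By (17), $\omega(P)=(1+o(1))W(s)\ge\varepsilon^4N^{-5/6}$, and
$$\|V\rho V^\dagger-\chi_s(\zeta)SS^\dagger\chi_s(\zeta)\|_1\lesssim\varepsilon^{1/10}\omega(P).$$

Finally, replace $\rho_k$ by $\rho_{L_k}\otimes\rho_{R_k}$ in $SS^\dagger$, and keep only the part that is block diagonal in $\theta^L,\theta^R$. By Lemma B.2 the cost is $O(\varepsilon^{10}\eta)$, which is below $\varepsilon^{1/10}\omega(P)$. Each block is now a product of a left and a right factor. The function $\chi_s(\zeta)$ only selects blocks, so the result has the form (6).

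The new buffer has dimension at most $m\,d^{N-|G|}(2n)^{2r}\le e^{\sqrt n}d^N$. This proves the proposition. ∎

### D. The general case of FCS

Group sites so that $\rho=\sum_\alpha\lambda_\alpha\rho^\alpha$ with distinct primitive FCS $\rho^\alpha$. We may align $A,B,C$ with the groups by enlarging $A$ and $C$ by boundedly many sites. The operations of Section III C undo this at the end.

Split $B$ into halves $B_1B_2$. By the primitive case, each $\rho^\alpha$ is within $O(n^{-q})$ of a QMC $\tilde\rho^\alpha$ with buffer $B_1$.

Choose a local observable whose expectations in the $\rho^\alpha$ are pairwise distinct. Average it over disjoint blocks of $B_2$. By (5) and Chebyshev's inequality, this average has mutually orthogonal spectral projections $\Pi_\alpha$ with $\operatorname{tr}\rho^\alpha\Pi_\alpha\ge1-O(1/n)$.

The operator $\sum_\alpha\lambda_\alpha\Pi_\alpha\tilde\rho^\alpha\Pi_\alpha$ is a sum of QMCs with orthogonal supports on $B$. It is therefore a QMC, and it is within $O(n^{-q}+n^{-1/2})$ of $\rho$. This completes the proof of Theorem II.1. ∎

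## V. Proof of Theorem II.2

### A. The state

Let $\mathsf X,\mathsf Y,\mathsf Z$ be the Pauli matrices. Label the memory basis by $\xi=\pm1$, put $\sigma=\mathbb 1/2$, and define
$$\Phi(\varrho)=\sum_{\xi,\xi'}\langle\xi|\varrho|\xi\rangle\,M_{\xi\xi'}\otimes|\xi'\rangle\langle\xi'|,\qquad M_{\xi\xi'}=\frac14\Big[\Big(1+\frac{\xi\xi'}4\Big)\mathbb 1+\frac{\mathsf Z}4+\frac{\xi+\xi'}2\,\mathsf X\Big].$$
The eigenvalues of $M_{\xi\xi'}$ are $(5\pm\sqrt{17})/16$ if $\xi=\xi'$, and $1/4$ and $1/8$ otherwise. So $\Phi$ is a channel generating a separable FCS.

All these eigenvalues exceed $1/20$. Hence $\Phi=\frac15\mathcal F+\frac45\Phi'$ for a channel $\Phi'$. We use the convexity argument of Ref. [9]. Let $B_j$ be the first $j$ sites of $B$, and let $M$ be the memory after the last emitted site. Mutual information is convex in the channel, so
$$I(A:B_{j+1}M)\le\tfrac15I(A:B_j)+\tfrac45I(A:B_jM).$$
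Subtracting $I(A:B_{j+1})\ge I(A:B_j)$ gives $I(A:M|B_{j+1})\le\frac45I(A:M|B_j)$. The memory is one classical bit, and $C$ is produced from it. Therefore $I(A:C|B)\le(4/5)^{|B|}\ln2$.

On $3n$ sites, introduce the Majorana operators
$$\gamma_{2j-1}=\mathsf Z_1\cdots\mathsf Z_{j-1}\mathsf X_j,\qquad\gamma_{2j}=\mathsf Z_1\cdots\mathsf Z_{j-1}\mathsf Y_j.$$
The products $h_m=-i\gamma_m\gamma_{m+1}$ are $h_{2j-1}=\mathsf Z_j$ and $h_{2j}=\mathsf X_j\mathsf X_{j+1}$. Summing over the memory variables retains only terms in which each variable occurs zero or two times. This gives
$$\rho=2^{-3n}\sum_{J}\prod_{m\in J}\frac{h_m}4,$$
where $J$ runs over the subsets of $\{1,\dots,6n-1\}$ without two consecutive elements.

This is the Wick expansion of the fermionic Gaussian state [24] with the antisymmetric covariance matrix $\Sigma$ whose only nonzero entries are $\Sigma_{m,m+1}=-\Sigma_{m+1,m}=1/4$. Write $\gamma(f)=\sum_mf_m\gamma_m$. Bringing $\Sigma$ to $2\times2$ block form shows that
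$$\rho^{iz}\gamma(f)\rho^{-iz}=\gamma(e^{zD}f),\qquad D=2\arctan\Sigma.$$

### B. The lower bound

Choose real $\phi_1,\phi_2\in C_c^\infty((0,2))$ with disjoint supports and unit $L^2$ norm. For $0\le s\le4n$ put
$$f_j^s(m)=n^{-1/2}\phi_j\Big(\frac{m+s}n-4\Big).$$
These packets stay away from the ends of the chain. They lie in $C$ at $s=0$ and in $A$ at $s=4n$.

Since $\|\Sigma\|\le1/2$, we have $D=2\Sigma+\Sigma^3\Sigma'$ with $\Sigma'$ bounded and commuting with $\Sigma$. Taylor expansion gives
$$\|Df_j^s-\partial_sf_j^s\|=O(n^{-3}),\qquad\|Df_j^s\|=O(n^{-1}).$$
The matrices $e^{sD}$ are orthogonal. Hence $e^{(s-iu)D}f_j^0=f_j^s+O(1/n)$ for $0\le u\le1$.

Define
$$x=i\gamma(f_1^0)\gamma(f_2^0)\in\mathcal A_C,\qquad x'=i\gamma(f_1^{4n})\gamma(f_2^{4n})\in\mathcal A_A,\qquad x(z)=\rho^{iz}x\rho^{-iz}.$$
Then $\|x(s-iu)\|=1+o(1)$ uniformly, and $x(4n-iu)=x'+O(1/n)$. Moreover $\omega(x^2)=1+o(1)$. Wick's theorem gives $\omega(x'x)=0$, because the four supports are separated.

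Let $\tilde\rho$ be a QMC and put $\iota=\|\rho-\tilde\rho\|_1$. We may assume that $\iota\to0$, since otherwise there is nothing to prove. We may also assume that $\tilde\rho$ has full rank, since such QMCs are dense by (6). Consider the entire function
$$\Gamma(z)=\operatorname{tr}\big(\tilde\rho^{\,1-iz}\,x(z)\,\tilde\rho^{\,iz}\,x\big),\qquad\bar\Gamma(s)=\int_0^1\Gamma(s-iu)\,du.$$
The identity $\rho\,x(s)=x(s-i)\,\rho$ implies
$$|\Gamma(s)-\Gamma(s-i)|\le\|x\|\,\|\tilde\rho\,x(s)-x(s-i)\,\tilde\rho\|_1\le(2+o(1))\,\iota.$$
Cauchy's theorem on the rectangle with corners $0$, $4n$, $4n-i$, $-i$ now gives
$$|\bar\Gamma(4n)-\bar\Gamma(0)|\le(8+o(1))\,n\iota.\tag{18}$$

By (6), $\operatorname{tr}(\tilde\rho^{1-iz}x'\tilde\rho^{iz}x)=\operatorname{tr}\tilde\rho\,x'x$ for every $z$. With Hölder's inequality this gives $\bar\Gamma(4n)=\omega(x'x)+o(1)=o(1)$.

For $\bar\Gamma(0)$ we use the Schatten-norm inequality $\|\rho^u-\tilde\rho^u\|_{1/u}\le\iota^u$, valid for $0<u\le1$ [25]. It lets us replace $\tilde\rho$ by $\rho$ with error $O(\int_0^1\iota^u\,du)=o(1)$. Thus $\bar\Gamma(0)=\omega(x^2)+o(1)=1+o(1)$. Inequality (18) gives $n\iota\ge1/8-o(1)$. ∎

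## VI. Conclusion

Closeness to an exact quantum Markov chain, previously established for purely generated states, holds for all finitely correlated states at a polynomial rate. The change from exponential to polynomial decay is unavoidable. In the example of Section V, the flow generated by $\ln\rho$ carries an observable across the buffer in time $O(|B|)$, which the flow of a QMC cannot do. This obstruction is present even though the QCMI is exponentially small.

The main remaining problem is to close the gap between the exponent $q$ and the upper limit 1.

## Appendix A: Locality

We prove Lemma IV.2.

Let $\mathcal S_0=\mathbb C\mathbb 1_M$ and $\mathcal S_{j+1}=\Phi^\dagger(\mathcal A_s\otimes\mathcal S_j)$, where $\mathcal A_s$ is the algebra of one spin. These spaces increase, and they stabilize at a space $\mathcal S$ after at most $d_M^2$ steps. Choose $1\le l_0\le d_M^2$ large enough for both $\Phi$ and $\Phi^{\rm rev}$. The adjoints of the noisy generators also map $\mathcal A_s\otimes\mathcal S$ into $\mathcal S$.

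Consider the adjoint of the channel that emits $l_0$ sites at noise rate $p$ and then discards the memory. It maps into $\mathcal S$, and it is within $O(p)$ of a fixed map onto $\mathcal S$. So it has a Hermiticity-preserving right inverse $\Lambda$ on $\mathcal S$, of norm $O(1)$.

**Lemma A.1.** *Number the sites to the right of a point by $1,2,\dots$, and suppose that the first $l$ lie in $B$. There is a Hermiticity-preserving linear map $\Gamma$, from operators on all these sites to operators on the first $l$, with the following property. Let $\tau$ be generated on these sites from any positive operator on $\mathcal H_X\otimes\mathcal H_M$, where $X$ is an auxiliary system. Extend $\Gamma$ by the identity map on $X$. Then, for all $y$,*
$$\operatorname{tr}\tau\,\Gamma(y)=\operatorname{tr}\tau y,\qquad\|\Gamma(y)\tau^{1/2}\|_2\lesssim\|y\tau^{1/2}\|_2.$$

*Proof.* Let $y^{(j)}$ be obtained from $y$ by applying the adjoint generators of all sites beyond $j$. It acts on $X$, the first $j$ sites and $M$, and its $M$-components lie in $\mathcal S$. Put $\Gamma_jy=\Lambda(y^{(j)})$, which acts on $X$ and the first $j+l_0$ sites. Then $(\Gamma_jy)^{(j)}=y^{(j)}$, so $\Gamma_j$ preserves $\operatorname{tr}\tau y$. Let $\Gamma$ be the average of $\Gamma_j$ over $j=l_0,2l_0,\dots,ml_0$, where $m=\lceil p^{-1/2}\rceil$.

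Purify the initial operator and dilate each generator, recording in the environment whether a reset occurred. Let $\Psi$ be the final vector. Let $\Pi_j$ project onto the range of the isometry that emits the sites beyond $j$. These projections increase with $j$. The vector $\Pi_jy\Psi$ is the image of $y^{(j)}$ applied to the vector at step $j$. Therefore
$$(\Gamma_jy)\Psi=\Pi_jy\Psi+\xi_j,\qquad\xi_j=(\Pi_{j+l_0}-\Pi_j)(\Gamma_jy)\Psi.$$
The $\xi_j$ occurring in the average are mutually orthogonal.

Let $\tau_{<j}$ be the marginal on $X$ and the sites before $j$. The marginal through site $j+l_0$ is at most $d^{l_0+1}\tau_{<j}\otimes\mathbb 1$. Since $\Lambda$ is bounded and $\sigma$ has full rank,
$$\|\xi_j\|^2\lesssim\alpha_j:=\operatorname{tr}\big[(\tau_{<j}\otimes d^{-1}\mathbb 1\otimes\sigma)\,y^{(j)\dagger}y^{(j)}\big].$$

The component of $\Pi_jy\Psi$ with a reset at site $j$ has squared norm $p\alpha_j$. The corresponding component of $\Pi_{j-1}y\Psi$ has squared norm at most $p\|y\Psi\|^2$. Thus
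$$p\,\alpha_j\le2p\|y\Psi\|^2+2\|(\Pi_j-\Pi_{j-1})y\Psi\|^2.$$
Summing gives $\sum_j\alpha_j\le(2m+2/p)\|y\Psi\|^2$. Consequently
$$\|(\Gamma y)\Psi\|\le\Big(1+O\big(m^{-1}\sqrt{m+1/p}\,\big)\Big)\|y\Psi\|\lesssim\|y\Psi\|.\qquad∎$$

The map $\Gamma_0$ has completely bounded norm $O(1)$. It preserves expectations, and its range lies on $X$ and the first $l_0$ sites. So the trace distance between two operators $\tau$ of the above kind is bounded by a constant times the distance between their marginals on that range. The mirror image of this observation is Lemma IV.2(3).

**Locality of a linear equation.** Let $\tau$ be either $\rho$ or $e^{-E}\rho_k$, and put
$$\langle z,y\rangle=\operatorname{tr}(z^\dagger y\rho)+\operatorname{tr}(z^\dagger\tau y).$$
In this paragraph and the next, $\|\cdot\|$ denotes the associated norm. Let $\mathcal W$ be either the algebra of all operators or $\mathcal A_{L_kR_k}$. Given $x$, define $Rx\in\mathcal W$ by
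$$\langle z,Rx\rangle=\operatorname{tr}(z^\dagger x\rho)\quad\text{for all }z\in\mathcal W.$$
Then $\|Rx\|\le\|x\rho^{1/2}\|_2$.

Suppose that $x$ is supported on an interval $J\supset G_k$. Let $J_j$ extend $J$ by $jl$ sites on each side, and assume that these intervals lie in $B$. Let $y_j$ be the orthogonal projection of $Rx$ onto $\mathcal W\cap\mathcal A_{J_j}$, and put $r_j=Rx-y_j$.

Apply Lemma A.1 and its mirror image at the two ends of $J_j$. The composite map $\Gamma$ sends $\mathcal W$ into $\mathcal W\cap\mathcal A_{J_{j+1}}$ and has norm at most a constant $C>1$. It preserves expectations in both $\rho$ and $\tau$, and it commutes with left and right multiplication by $\mathcal A_{J_j}$. Hence
$$\|r_j\|^2=\operatorname{tr}(r_j^\dagger x\rho)-\langle r_j,y_j\rangle=\langle\Gamma r_j,r_j\rangle=\langle\Gamma r_j,y_{j+1}-y_j\rangle\le C\|r_j\|\,\|y_{j+1}-y_j\|.$$
By Pythagoras, $\|r_{j+1}\|^2\le(1-C^{-2})\|r_j\|^2$. After $g$ steps the relative error is negligible. Thus applying $R$ enlarges supports by at most $gl$ sites on each side, up to a negligible relative error.

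**Functions of $\Delta$.** Take $\tau=e^{-E}\rho_k$ and let $\mathcal W$ be the full algebra. Then $R=(1+e^{-E}\Delta)^{-1}$ is self-adjoint with spectrum in $[0,1]$.

Let $f(x)$ be either $\varphi(x-E)$, or $e^{-itx}$ times a fixed smooth bump function of $x-E$, with $|t|\le T$. Then $f(\ln\Delta)=\tilde f(R)R$, where $\tilde f$ is smooth on $[0,1]$ and $\sup|\tilde f^{(j)}|=O_j(T^j)$. By Jackson's theorem, a polynomial of degree $\lceil T/\varepsilon\rceil$ approximates $\tilde f$ with error $O_j(\varepsilon^j)$ for every $j$. This error is negligible.

Evaluate the polynomial on $R\mathbb 1$ by the Chebyshev recursion, replacing each application of $R$ by its local approximant. Errors grow only polynomially in the degree. The support grows by $O(glT/\varepsilon)\le w/2$ sites on each side. Taking $f(x)=\varphi(x-E)$ proves Lemma IV.2(2).

For statement 1, consider $u_t=\rho_k^{-it}\rho^{it}=\Delta^{-it}(\mathbb 1)$. By (3), the measure $\nu$ has negligible weight outside an interval of length $O(n)$. A smooth partition of unity reduces $u_t$ to $O(n)$ terms of the type just treated. So $u_t$ is negligibly close, in the norm $\|(\cdot)\rho^{1/2}\|_2$, to an operator supported within $w/2$ sites of $G_k$.

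Finally, $x_2=\rho_k^{-it}y_k(t)$ satisfies $\frac12(x_2\rho_k+\rho_kx_2)=\operatorname{tr}_{G_k}(u_t\rho)$. This says that $x_2=2Ru_t$ for $\tau=\rho$ and $\mathcal W=\mathcal A_{L_kR_k}$. One further application of the locality of $R$ proves Lemma IV.2(1). ∎

## Appendix B: Thresholds and joint measurements

The first lemma is a form of an inequality of Connes [15].

**Lemma B.1.** *For self-adjoint $X,Y$ and any $S$, both*
$$\int_0^\infty\|f_s(X)S-Sf_s(Y)\|_2^2\,ds\quad\text{and}\quad\int_0^\infty\|\chi_s(X)S-S\chi_s(Y)\|_2^2\,2s\,ds$$
*are at most $4\|XS-SY\|_2\,(\|XS\|_2+\|SY\|_2)$.*

*Proof.* For real numbers $x,y$, the corresponding scalar integrals are at most $4|x-y|(|x|+|y|)$. Apply (2) and the Cauchy–Schwarz inequality. ∎

**Lemma B.2.** *Let $Y_1,\dots,Y_r$ be unitaries on a block, and let $\varrho$ be a state on a region containing the block. Suppose that all $\|[Y_i,\varrho^{1/2}]\|_2$ and $\|[Y_i,Y_j]\varrho^{1/2}\|_2$ are at most $\iota\le1$. Then there is an isometry $\mathcal J$, acting on the block and adjoining an ancilla of dimension at most $(2/\iota)^r$, with the following properties.*

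*The ancilla splits into orthogonal subspaces labeled by $\theta=(\theta_1,\dots,\theta_r)$, with $|\theta_i|=1$. The norms $\|(\theta_i\mathcal J-\mathcal JY_i)\varrho^{1/2}\|_2$, and the trace distance from $\mathcal J\varrho\mathcal J^\dagger$ to its block-diagonal part, are all $O(r^2\iota^{1/15})$.*

In Section IV C we apply this with a small upper bound $\iota\ge1/n$.

*Proof.* Put $m=\lceil\iota^{-2/5}\rceil$ and
$$\mathcal J=m^{-r/2}\sum_{a\in\{0,\dots,m-1\}^r}Y_1^{a_1}\cdots Y_r^{a_r}\otimes|a\rangle,\qquad S=\mathcal J\varrho^{1/2}.$$
Let $U_i$ be the cyclic shift of the ancilla that lowers $a_i$ by one. A word of length at most $rm$ in the $Y_j$ commutes with $\varrho^{1/2}$ up to $rm\iota$. Moving $Y_i$ through such a word, applied to $\varrho^{1/2}$, therefore costs $O((rm)^2\iota)$. The terms that wrap around cost $O(m^{-1/2})$. Hence
$$\|U_iS-SY_i\|_2=O(r^2\iota^{1/5}).$$

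Divide the unit circle into $m'=\lceil\iota^{-1/15}\rceil$ equal arcs, with a uniformly random rotation. Let $\Pi_\alpha$ and $\Pi'_\alpha$ be the spectral projections of $U_i$ and $Y_i$ for these arcs. Two points $x,y$ are separated with probability $O(m'|x-y|)$. By (2) and the Cauchy–Schwarz inequality, some rotation gives
$$\Big\|S-\sum_\alpha\Pi_\alpha S\Pi'_\alpha\Big\|_2^2=O(m'r^2\iota^{1/5}).$$
The sum inside this norm, multiplied by its adjoint, is block diagonal for the $\Pi_\alpha$. So pinching by the $\Pi_\alpha$ changes $SS^\dagger$ by $O(r\iota^{1/15})$ in trace norm.

The $U_i$ commute, and the errors of the $r$ pinchings add. Let $\theta_i$ be the midpoint of the arc containing the eigenvalue of $U_i$. Then $\|U_i-\theta_i\|\le\pi/m'$, which gives the remaining estimate. ∎

## References

[1] M. Fannes, B. Nachtergaele and R. F. Werner, Commun. Math. Phys. **144**, 443 (1992).

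[2] M. Fannes, B. Nachtergaele and R. F. Werner, J. Funct. Anal. **120**, 511 (1994).

[3] P. Hayden, R. Jozsa, D. Petz and A. Winter, Commun. Math. Phys. **246**, 359 (2004).

[4] O. Fawzi and R. Renner, Commun. Math. Phys. **340**, 575 (2015).

[5] B. Ibinson, N. Linden and A. Winter, Commun. Math. Phys. **277**, 289 (2008).

[6] M. Christandl, N. Schuch and A. Winter, Commun. Math. Phys. **311**, 397 (2012).

[7] P. Svetlichnyy and T. A. B. Kennedy, "Decay of quantum conditional mutual information for purely generated finitely correlated states," arXiv:2210.09387.

[8] P. Svetlichnyy, S. Mittal and T. A. B. Kennedy, "Matrix product states and the decay of quantum conditional mutual information," arXiv:2211.06794.

[9] C.-F. Chen, K. Kato and F. G. S. L. Brandão, "Matrix product density operators: when do they have a local parent Hamiltonian?," arXiv:2010.14682.

[10] C. Hirche, I. George, T. Nuradha and M. M. Wilde, "Conditional contraction coefficients and their applications to quantum networks," arXiv:2608.27171.

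[11] D. C. Newsom and M. Levin, "An instability of the quantum Markov length," arXiv:2610.12929.

[12] A.-R. Negari, Y. Zou and T. H. Hsieh, "Instability of Markov chains under infinitesimal coherent dissipation," arXiv:2610.18983.

[13] A. Connes and E. Størmer, J. Funct. Anal. **28**, 187 (1978).

[14] L. van Luijk, A. Stottmeister, R. F. Werner and H. Wilming, "Relativistic quantum fields are universal entanglement embezzlers," arXiv:2401.07292.

[15] A. Connes, Ann. Math. **104**, 73 (1976).

[16] U. Haagerup, J. Funct. Anal. **62**, 160 (1985).

[17] D. E. Evans and R. Høegh-Krohn, J. London Math. Soc. **17**, 345 (1978).

[18] D. Pérez-García, M. M. Wolf, M. Sanz, F. Verstraete and J. I. Cirac, Phys. Rev. Lett. **100**, 167202 (2008).

[19] M. Holzäpfel, M. Cramer, N. Datta and M. B. Plenio, "Petz recovery versus matrix reconstruction," arXiv:1709.04538.

[20] Y.-A. Chen, C. Zhu, K. He, M. Jing and X. Wang, "Virtual quantum Markov chains," arXiv:2312.02031.

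[21] W. T. Gowers and O. Hatami, Sb. Math. **208**, 1784 (2017).

[22] I. Bjelaković, T. Krüger, R. Siegmund-Schultze and A. Szkoła, Invent. Math. **155**, 203 (2004).

[23] A. Winter, Commun. Math. Phys. **347**, 291 (2016).

[24] S. Bravyi, Quantum Inf. Comput. **5**, 216 (2005).

[25] T. Ando, Math. Z. **197**, 403 (1988).
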